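# Linear and nonlinear instability at transcritical bifurcations of solitary waves in generalized nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary waves near transcritical bifurcations are studied for generalized nonlinear Schrödinger equations with analytic nonlinearities and external potentials in any spatial dimension. The waves may change sign and have any Morse index. The two nondegeneracy conditions in Yang's stability-switching theorem are removed. It is shown that at least one of the four half-branches is always linearly unstable, and that stability switching can fail when either condition is violated. In the setting of Yang's theorem, the loss of stability is proved to be nonlinear and uniform: each wave on the unstable half-branches emits a solution that leaves a neighborhood whose size does not shrink at the bifurcation point. When the power slope is nonzero, and generically when it is zero, the wave at the bifurcation point is shown to be orbitally unstable even if it is linearly stable. Analytical examples realize the degenerate cases.

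## 1. Introduction

Schrödinger equations with general nonlinearities and potentials describe light beams in inhomogeneous media and trapped Bose–Einstein condensates. Their solitary waves form families parameterized by the propagation constant $\mu$. These families can fold, branch or cross, and conditions for the corresponding saddle-node, pitchfork and transcritical bifurcations were given in [1].

Linear stability near saddle-node and pitchfork bifurcations was determined in [2, 3, 4]. The transcritical case was treated by Yang [5]. He showed by perturbation series that the two crossing branches exchange linear stability, provided that the slope of the power curve and a certain inner product are nonzero and no other instability is present. This leaves open what happens when either quantity vanishes, and what the nonlinear dynamics is.

The nonlinear theory of degenerate solitary waves has relied on the energy. Comech and Pelinovsky [6], Ohta [7] and Maeda [8] extended the theory of Grillakis, Shatah and Strauss [9] to waves with one degenerate direction. In particular, Ohta proved instability when the cubic term in that direction is nonzero, which covers generic transcritical points of linearly stable positive waves. These results require the constrained energy Hessian to be positive in the remaining directions, which fails for sign-changing waves. Cuccagna [10] proposed counting a degenerate generalized kernel as a form of instability for such waves. Linear instability is known to imply orbital instability in many settings [11], but this gives no information as the growth rate tends to zero. Near a pitchfork bifurcation, a normal form has been justified for finite times [12]. The recent converse Lagrange–Dirichlet theorems [13, 14] concern finite-dimensional systems with positive kinetic energy.

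In this paper, we first calculate the small eigenvalues at a transcritical bifurcation without Yang's two conditions. We then construct exact unstable solutions as Laplace transforms. The construction uses the linearized resolvent only on the positive real axis, so embedded eigenvalues, Krein signatures and the sign of the energy play no role. Exponential series for unstable solutions go back to Lyapunov, algebraic asymptotic solutions to Kozlov and Palamodov (see [15]), and convolution equations of our type are standard in Borel summation [16]. The uniformity in $\mu$ comes from a positivity property of the series coefficients, which we prove below.

## 2. Linear and nonlinear stability results

We study
$$iU_t+\nabla^2U+F(|U|^2,\mathbf x)U=0,\qquad \mathbf x\in\mathbb R^N. \tag{2.1}$$
A solitary wave $U=e^{i\mu t}u(\mathbf x)$, with $u$ real and nonzero, satisfies $L_0u=0$. Here
$$L_0=\nabla^2-\mu+F(u^2,\mathbf x),\qquad L_1=L_0+2u^2F_I(u^2,\mathbf x),$$
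and $I$ denotes the first argument of $F$. The power is $P=\langle u,u\rangle$. The linear-stability operator, in real form, is
$$\mathcal L(v,w)=(-L_0w,\;L_1v). \tag{2.2}$$
The wave is linearly unstable if $\mathcal L$ has an eigenvalue with positive real part. At the bifurcation point $\mu_0$ we write $u_0,L_{00},L_{10}$, and we put $\varepsilon=\mu-\mu_0$.

The following assumptions hold throughout.

**(A1)** $F=-V(\mathbf x)+F_b(I,\mathbf x)$, where $V\ge0$ is locally bounded. The function $F_b$ is measurable in $\mathbf x$ and real for real $I$. It is holomorphic in $I$, and bounded uniformly in $\mathbf x$, on a complex neighborhood of $[0,\|u_0\|_\infty^2]$.

**(A2)** Zero is a simple discrete eigenvalue of both $L_{00}$ and $L_{10}$.

Assumption (A1) admits polynomial and saturable nonlinearities, lattices and harmonic traps. Assumption (A2) is also made in [5].

Let $H=-\nabla^2+V$ and $Y=L^2\cap L^\infty$. Let $D=\{h\in Y\cap\operatorname{dom}H: Hh\in Y\}$, with the graph norm, which dominates the energy norm. Solitary waves belong to $D$, and solutions of (2.1) are taken in $C(D)\cap C^1(Y)$. Write $\mathcal O_u=\{e^{i\theta}u\}$. We call $u$ *orbitally unstable* if solutions starting arbitrarily close to $\mathcal O_u$ in $D$ reach a fixed positive $L^2$ distance from $\mathcal O_u$.

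Let $\psi$ be a real null function of $L_{10}$ with $\|\psi\|_2=1$, and set
$$G_2=\partial_u^2[F(u^2,\mathbf x)u]_{u=u_0},\qquad g=\langle G_2,\psi^3\rangle .$$
If $\langle u_0,\psi\rangle=0$, let $\varphi\perp\psi$ solve $L_{10}\varphi=u_0$. The bifurcation conditions are as follows.

**Theorem 1** (Yang [1]). *Suppose that $\langle u_0,\psi\rangle=0$, $g\neq0$, and*
$$\Delta\equiv\langle1-G_2\varphi,\psi^2\rangle^2-g\,\langle G_2\varphi^2-2\varphi,\psi\rangle>0 .$$
*Then two branches $u^\pm=u_0+\varepsilon u_1^\pm+O(\varepsilon^2)$ cross at $\mu_0$, where*
$$u_1^\pm=\varphi+b_\pm\psi,\qquad b_\pm=\frac{\langle1-G_2\varphi,\psi^2\rangle\pm\sqrt\Delta}{g}. \tag{2.3}$$

We assume these conditions from now on. The two power curves have the common slope $P'=2\langle u_0,\varphi\rangle$ at $\mu_0$. Their second derivatives there are denoted by $P_\pm''$. The crossing point divides the branches into four *half-branches*. A half-branch is called unstable if all its waves sufficiently near $\mu_0$ are linearly unstable.

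Let $\Pi$ be the orthogonal projection onto $u^\perp$, and let $A=\Pi L_1\Pi$ act on $u^\perp$. Let $R$ be the inverse of $L_0$ on $u^\perp$, extended by $Ru=0$, and let $R_0$ be its value at $\mu_0$. The kernel of $A$ at $\mu_0$ is
$$\mathcal K=\operatorname{span}\{\psi\}\ \text{ if }P'\ne0,\qquad \mathcal K=\operatorname{span}\{u_1^+,u_1^-\}\ \text{ if }P'=0 .$$
Let $S$ be the inverse of $A$ at $\mu_0$ on the orthogonal complement of $\mathcal K$ and $u_0$, extended by zero. When $P'\neq0$, define
$$\beta_j=(-1)^{j-1}\langle\psi,R_0(SR_0)^{j-1}\psi\rangle,\qquad j\ge1 .$$
Yang's two conditions are $P'\ne0$ and $\beta_1\ne0$. When $P'=0$, define instead
$$B=\big[\langle u_1^i,R_0u_1^j\rangle\big]_{i,j=\pm},\qquad M_+=\begin{pmatrix}P_+''&P_+''\\P_+''&P_-''\end{pmatrix},\qquad M_-=\begin{pmatrix}P_+''&P_-''\\P_-''&P_-''\end{pmatrix}.$$
If $u_0>0$, then $L_{00}\le0$, so that $\beta_1<0$, or $B$ is negative definite, respectively.

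Our first result describes the eigenvalues of $\mathcal L$ near the origin, which we call small eigenvalues.

**Theorem 2.** *At every transcritical bifurcation of Theorem 1,*
$$P_+''-P_-''=8\Delta^{3/2}/g^2>0, \tag{2.4}$$
*and at least one half-branch is unstable. More precisely:*

*(a) Let $P'\neq0$. There is a least $m$ with $\beta_m\ne0$. For small $\varepsilon\ne0$, the wave $u^\pm$ has exactly $2m$ nonzero small eigenvalues. They are asymptotic to the $2m$ roots of*
$$\lambda^{2m}=\mp\sqrt\Delta\,\varepsilon/\beta_m . \tag{2.5}$$
*One of them is real and positive exactly when $\mp\varepsilon/\beta_m>0$. If $m\ge2$, all four half-branches are unstable.*

*(b) Let $P'=0$. A branch with $P_\pm''\neq0$ has at least one unstable half-branch, and it has two if $\det B=0$. If $\det B\ne0$, the small eigenvalues other than the phase mode satisfy*
$$\lambda^2=\nu\varepsilon+o(\varepsilon),\qquad \det(2\nu B-M_\pm)=0 . \tag{2.6}$$
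*If $B$ is definite, at least three half-branches are unstable, and all four are unstable when $P_-''<0<P_+''$.*

For $m=1$, formula (2.5) is the main result of [5]. Theorem 2 shows that the exchange of stability is impossible if $P'\neq0$ and $\beta_1=0$, and that it is impossible for positive waves if $P'=0$. Identity (2.4) also shows that the curvatures of the power curves always differ. This was stated in [1] for the generic case.

The main nonlinear result is the following.

**Theorem 3.** *Suppose that $P'\ne0$ and that $\mathcal L$ has no positive real eigenvalue at $\mu_0$. Then there are constants $\rho_*,C,\varepsilon_0>0$ with the following property. Let $u=u^\pm(\mu)$, where $0<|\varepsilon|<\varepsilon_0$ and $\mp\varepsilon/\beta_m>0$, and let $\lambda$ be its small positive eigenvalue. Then (2.1) has a solution on $t\le0$, with the same power as $u$, such that*
$$\operatorname{dist}_D(U(t),\mathcal O_u)\le Ce^{\lambda t},\qquad \operatorname{dist}_{L^2}(U(0),\mathcal O_u)\ge\rho_* .$$

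The point is that $\rho_*$ is independent of $\mu$, although $\lambda\to0$. In the setting of [5], where $u_0$ is linearly stable and $m=1$, the theorem applies to both unstable half-branches. The behavior is different in the normal form of a supercritical pitchfork bifurcation [12], where the unstable orbits stay within a distance $O(|\varepsilon|^{1/2})$.

To treat the crossing point itself, define
$$\begin{gathered}\omega(q)=\langle L_{10}u_0,q\rangle/\langle u_0,u_0\rangle,\\ T(a,b,c)=\langle G_2,abc\rangle-\omega(a)\langle b,c\rangle-\omega(b)\langle a,c\rangle-\omega(c)\langle a,b\rangle .\end{gathered}$$
On $\operatorname{span}\{\psi,\varphi\}$ we have $L_{10}q=\omega(q)u_0$. Thus $\omega(\psi)=0$, $\omega(u_1^\pm)=1$ and $T(\psi,\psi,\psi)=g$.

**Theorem 4.** *The wave $u_0$ is orbitally unstable in each of the following cases:*

1. *$P'\neq0$;*
2. *$P'=0$ and $B$ is definite;*
3. *$P'=0$, $\det B\ne0$ and $P_+''P_-''\neq0$;*
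4. *$P'=0$, $B$ has rank one, and $T(q,q,q)\ne0$ for a null vector $q\in\mathcal K$ of $B$.*

*If $\mathcal L$ has no positive real eigenvalue at $\mu_0$, then in these cases there is a solution with the power of $u_0$ such that, as $t\to-\infty$,*
$$e^{-i(\mu_0t+\theta(t))}U(t)=u_0+a\,|t|^{-2m}+O(|t|^{-2m-\delta})\quad\text{in }Y. \tag{2.7}$$
*Here $\theta$ is real, $0\ne a\in\mathcal K$, $m\ge1$ and $\delta>0$. In cases 2 and 3, $m=1$. In case 1, $m$ is as in Theorem 2 and*
$$a=-\frac{2\,(4m-1)!}{(2m-1)!}\,\frac{\beta_m}{g}\,\psi . \tag{2.8}$$

Since $\|u^\pm-u_0\|_D=O(|\varepsilon|)$, Theorem 4 also bears on the linearly stable half-branches. Each of their waves has a perturbation of size $O(|\varepsilon|)$ that grows to a fixed size.

## 3. Proofs of the stability results

**Preliminaries.** We use three standard facts.

First, $(H+1)^{-1}$ is pointwise dominated by $(1-\nabla^2)^{-1}$. Hence it maps $L^p$ to $L^q$ when $0\le1/p-1/q<2/N$. By finitely many iterations, if $h\in\operatorname{dom}H$ and $Hh-Wh\in Y$ for a bounded matrix function $W$, then $h\in D$, with a corresponding estimate. Thus the Fredholm alternatives below carry over from $L^2$ to $Y$. The same domination shows that elements of $D$ vanish at infinity.

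Second, a self-adjoint semigroup with a Gaussian upper bound is holomorphic of angle $\pi/2$ on $L^1$ [17]. This applies to $e^{-tH}$. By duality, $\|(H+z)^{-1}\|_{Y\to Y}\le C/|z|$ for large $z$ in any closed sector that omits the negative axis. The operator $\mathcal L$ differs from $(v,w)\mapsto(Hw,-Hv)$ by a bounded multiplication. Therefore, for each $\vartheta<\pi/2$,
$$\|(s-\mathcal L)^{-1}\|_{Y^2\to Y^2}\le C/|s|\qquad(|\arg s|\le\vartheta,\ |s|\text{ large}), \tag{3.1}$$
uniformly for waves near $u_0$.

Third, $L_1-L_0$ vanishes at infinity. So $\mathcal L$ is a relatively compact perturbation of a skew-adjoint operator, and its spectrum in $\operatorname{Re}s>0$ consists of discrete eigenvalues.

The series in Theorem 1 converge. Indeed, Lyapunov–Schmidt reduction with $u=u_0+\varepsilon\varphi+\tau\psi+O(\varepsilon^2+\tau^2)$ gives an analytic scalar equation whose lowest-order part is
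$$\tfrac12T(\varepsilon\varphi+\tau\psi,\varepsilon\varphi+\tau\psi,\psi)=\tfrac g2(\tau-b_+\varepsilon)(\tau-b_-\varepsilon). \tag{3.2}$$
Setting $\tau=b\varepsilon$ and applying the implicit function theorem yields two analytic branches in $D$. By (A2), $R=(L_0+1-\Pi)^{-1}-(1-\Pi)$ is analytic along each branch.

**Proof of Theorem 2.** We first reduce the eigenvalue problem to $\mathcal K$. Given $q\in\mathcal K$ and $f\in Y$, consider the problem of finding $v\in D$, a scalar $c$ and $r\in\mathcal K$ such that
$$(L_1+\zeta R)v-cu=f+r,\qquad \langle u,v\rangle=0,\qquad v-q\perp\mathcal K . \tag{3.3}$$
At $(\zeta,\varepsilon)=(0,0)$, the linear map defined by the left sides and the unknown $r$ is invertible, by the Fredholm alternative for $A$. It therefore has an analytic inverse nearby. Write the solution as
$$v=\Phi q+Ef,\qquad r=Kq-\Psi f .$$
At $(0,0)$ we have $\Phi q=q$, $K=0$ and $\Psi=\Pi_{\mathcal K}$, the orthogonal projection onto $\mathcal K$. Setting $r=0$ shows that $A+\zeta R$ is invertible on $u^\perp$ exactly when $\det K\neq0$, and then
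$$(A+\zeta R)^{-1}=E+\Phi K^{-1}\Psi . \tag{3.4}$$

A number $\lambda\ne0$ is an eigenvalue of $\mathcal L$ exactly when $(A+\lambda^2R)v=0$ for some nonzero $v\perp u$. The small nonzero eigenvalues are thus given by $\det K(\lambda^2,\varepsilon)=0$. Since the positive eigenvalues are discrete, $\det K(\zeta,0)\not\equiv0$.

At $\varepsilon=0$ and $f=0$, (3.3) gives $v=(1+\zeta SR_0)^{-1}q$. Hence
$$K(\zeta,0)=\sum_{j\ge1}(-1)^{j-1}\zeta^j\,\Pi_{\mathcal K}R_0(SR_0)^{j-1}. \tag{3.5}$$

Next set $\zeta=0$ and $f=0$, and differentiate (3.3) in $\varepsilon$ at $\varepsilon=0$, where $v=q$ and $c=\omega(q)$. We obtain
$$L_{10}\dot v+(G_2u_1^\pm-1)q-\dot c\,u_0-\omega(q)u_1^\pm=\dot Kq,\qquad \langle u_0,\dot v\rangle=-\langle u_1^\pm,q\rangle .$$
Pairing with $p\in\mathcal K$ gives
$$\langle p,\partial_\varepsilon K(0,0)q\rangle=T(u_1^\pm,p,q). \tag{3.6}$$

Two differentiations of $L_0u=0$ give $L_{10}u_{\mu\mu}^\pm=2u_1^\pm-G_2(u_1^\pm)^2$ at $\mu_0$. Pair this with $q\in\operatorname{span}\{\psi,\varphi\}$, and use $P''_\pm/2=\langle u_0,u^\pm_{\mu\mu}\rangle+\|u_1^\pm\|_2^2$. The result is
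$$T(u_1^\pm,u_1^\pm,q)=-\tfrac12P_\pm''\,\omega(q). \tag{3.7}$$
Now evaluate $T(q,q,q)$ at $q=u_1^+-u_1^-=(2\sqrt\Delta/g)\psi$. Expansion by (3.7) gives $P_+''-P_-''$, while direct evaluation gives $8\Delta^{3/2}/g^2$. This proves (2.4).

*Case (a).* By (2.3), $T(u_1^\pm,\psi,\psi)=\pm\sqrt\Delta$. So (3.5) and (3.6) yield
$$K=\beta_m\zeta^m+O(\zeta^{m+1})+\varepsilon\big(\pm\sqrt\Delta+O(|\zeta|+|\varepsilon|)\big). \tag{3.8}$$
This function has $m$ small zeros. Rescale $\zeta=|\varepsilon|^{1/m}z$ and apply Hurwitz's theorem. The zeros are simple and asymptotic to the roots of $\beta_m\zeta^m\pm\sqrt\Delta\,\varepsilon=0$. By conjugation symmetry, those asymptotic to real roots are real. If $m\geq2$, one root lies off $(-\infty,0]$, and it has a square root with positive real part. If $m=1$, the two half-branches with $\mp\varepsilon/\beta_1>0$ are unstable.

*Case (b).* By (3.5)–(3.7), the bilinear form of $K$ in the basis $u_1^\pm$ is
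$$\zeta B-\tfrac12\varepsilon M_\pm+O(|\zeta|^2+\varepsilon^2),$$
and
$$\det M_\pm=\mp P_\pm''\,(P_+''-P_-''). \tag{3.9}$$
By the Weierstrass preparation theorem, $\det K$ is a nonvanishing function times
$$\zeta^\ell+c_1(\varepsilon)\zeta^{\ell-1}+\dots+c_\ell(\varepsilon),\qquad c_j(0)=0 .$$
Here $\ell\ge2$, with equality exactly when $\det B\ne0$. In that case the rescaling $\zeta=\nu\varepsilon$ gives (2.6).

Consider a branch with $P_\pm''\ne0$. There is at least one, by (2.4). On it, $c_\ell$ vanishes to exactly second order, by (3.9). Suppose the waves are linearly stable along a sequence $\varepsilon\to0$. Then all roots are real and nonpositive, so their moduli are at most $c_1(\varepsilon)$. Hence
$$0\le c_1(\varepsilon),\qquad |c_\ell(\varepsilon)|\le c_1(\varepsilon)^\ell$$
along this sequence, which forces $\ell=2$. If such sequences exist on both sides of $\mu_0$, then $c_1'(0)=0$. This gives $c_\ell=O(\varepsilon^4)$ along them, a contradiction.

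Finally, let $B$ be definite. By (2.6), a half-branch that is not unstable requires $M_\pm$ to be semidefinite, with a sign fixed by $B$ and $\varepsilon$. Since $M_\pm\neq0$, this can hold on at most one half of each branch. By (3.9), it requires $P_+''\le0$ on the branch $u^+$, and $P_-''\ge0$ on the branch $u^-$. These inequalities are incompatible by (2.4), and both fail if $P_-''<0<P_+''$. $\square$

**Reduction of the nonlinear equation.** Fix a wave $u$ on either branch. Let $X$ be the space of real pairs $h=(v,w)\in Y^2$ with $v,w\perp u$, and write $\|\cdot\|$ for its norm. For small $h$, put
$$U=e^{i(\mu t+\theta(t))}Z,\qquad Z=(1+\alpha)u+v+iw,\qquad \alpha=\big(1-\|h\|_2^2/P\big)^{1/2}-1 .$$
Then $\|Z\|_2^2=P$. Let
$$\mathcal E=\nabla^2Z-\mu Z+F(|Z|^2,\mathbf x)Z,\qquad \Omega=\frac{\operatorname{Re}\langle u,\mathcal E\rangle}{(1+\alpha)P}.$$
Suppose that
$$\theta_t=\Omega,\qquad v_t=\Omega w-\operatorname{Im}\Pi\mathcal E,\qquad w_t=\operatorname{Re}\Pi\mathcal E-\Omega v .$$
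Then the residual $iZ_t-\Omega Z+\mathcal E$ equals $icu$ for some real $c$. Pairing with $Z$ and taking imaginary parts gives $c(1+\alpha)P=\tfrac12\partial_t\|Z\|_2^2=0$. So $U$ solves (2.1).

Since $L_1u\in Y$, the system for $h$ has the form
$$h_t=\mathcal Mh+\mathcal N(h),\qquad \mathcal M(v,w)=(-L_0w,\;Av), \tag{3.10}$$
where $\mathcal N$ is analytic near $0$ in $X$. Write $\mathcal N(h)=\sum_{r\ge2}\mathcal N_r(h,\dots,h)$, with symmetric multilinear maps $\mathcal N_r$. By (A1), $\|\mathcal N_r\|\le C^r$ uniformly in $\varepsilon$. After composition with $\Pi$, these maps are defined on $Y^2$ and depend continuously on $\varepsilon$.

At $\varepsilon=0$ and $h=(q,0)$ with $q\in\mathcal K$, the first component of $\mathcal N_2(h,h)$ is zero. The second is
$$\Pi\Big[\tfrac12G_2q^2-\frac{\|q\|_2^2}{2P}L_{10}u_0-\omega(q)q\Big].$$
$$\text{Its inner product with }p\in\mathcal K\text{ is }\tfrac12T(q,q,p). \tag{3.11}$$

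Applying $\Pi$ to $Z$, and using (3.10) to control $\mathcal Mh$, we obtain
$$\operatorname{dist}_{L^2}(U,\mathcal O_u)\ge\|h\|_2,\qquad \operatorname{dist}_D(U,\mathcal O_u)\le C(\|h\|+\|h_t\|). \tag{3.12}$$
Thus a nonzero solution of (3.10) with $h,h_t\to0$ as $t\to-\infty$ proves orbital instability.

The resolvent $\mathcal R(s)=(s-\mathcal M)^{-1}$ equals $\Pi(s-\mathcal L)^{-1}$ on $X$, so it obeys (3.1). For small $s$, $(v,w)=\mathcal R(s)(f_1,f_2)$ is given by (3.4) and
$$v=(A+s^2R)^{-1}(sRf_1-f_2),\qquad w=R(f_1-sv). \tag{3.13}$$

We seek solutions in the form $h(t)=\int_\Gamma e^{st}\hat h(s)\,ds$. The set $\Gamma$ is either $(0,\infty)$ with Lebesgue measure, or the additive semigroup generated by $\lambda$ and $\bar\lambda$, where $\operatorname{Re}\lambda>0$, with counting measure. Equation (3.10) becomes
$$(s-\mathcal M)\hat h=\mathcal N^*(\hat h), \tag{3.14}$$
where $\mathcal N^*$ is obtained from $\mathcal N$ by replacing products with convolutions on $\Gamma$. Given $s_0>0$, let $\Gamma_0=\Gamma\cap\{\operatorname{Re}s\le s_0\}$ and $\Gamma_1=\Gamma\setminus\Gamma_0$.

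**Lemma 1.** *Suppose that $\|\mathcal R(s)\|\le C_0/|s|$ on $\Gamma_1$. There are constants $\rho_0,C_1>0$, depending only on $C_0/s_0$ and the bounds on $\mathcal N_r$, with the following property. Any solution of (3.14) on $\Gamma_0$ with $L^1$ norm $\rho\le\rho_0$ extends to a solution on $\Gamma$ with $\|\hat h\|_{L^1(\Gamma_1)}\le C_1\rho^2$. Moreover $s\hat h\in L^1(\Gamma)$, and $h$ solves (3.10) for $t\le0$.*

*Proof.* Let $\hat h_0$ be the given solution, extended by zero. On the ball of radius $\rho$ in $L^1(\Gamma_1)$, consider the map
$$\hat h_1\mapsto\mathbf 1_{\Gamma_1}\mathcal R\,\mathcal N^*(\hat h_0+\hat h_1).$$
By Young's inequality, its values have norm $O(\rho^2)$ and its Lipschitz constant is $O(\rho)$. So it has a fixed point. Real parts are positive and add under convolution, so $\hat h_1$ does not affect the equation on $\Gamma_0$. Finally, $\|s\hat h_1\|_{L^1}\le C_0\|\mathcal N^*(\hat h)\|_{L^1}$. Both $s\hat h$ and $\mathcal M\hat h$ are therefore integrable, which justifies the transform. $\square$

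**Lemma 2** (compare [11]). *Every linearly unstable wave on the branches, including $u_0$, is orbitally unstable.*

*Proof.* Choose a closed sector $|\arg s|\le\vartheta<\pi/2$ containing an unstable eigenvalue. By (3.1) and discreteness, it contains an eigenvalue $\lambda$ whose real part is maximal in the sector. Take $\Gamma$ generated by $\lambda,\bar\lambda$, and take $s_0=\operatorname{Re}\lambda$. Then $\Gamma_1$ lies in the part of the sector where $\operatorname{Re}s\ge2s_0$, and there $\|\mathcal R(s)\|\le C_0/|s|$. Apply Lemma 1 to a small eigenvector at $\lambda$ and its conjugate at $\bar\lambda$. The resulting solution is real by uniqueness of the fixed point. It is nonzero because of its leading exponential term. $\square$

**Proof of Theorem 3.** The strategy is to show that all coefficients of the exponential series with small exponents point in nearly the same direction, so that they cannot cancel.

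Let $\sigma_0=\operatorname{sgn}\beta_m$, and define
$$\mathcal Q(f_1,f_2)=-\sigma_0\langle\psi,f_2\rangle(\psi,0),\qquad e=-\frac{2\sigma_0}{g}(\psi,0).$$
Let $\mathcal N_2^0$ denote $\mathcal N_2$ at $\varepsilon=0$. By (3.11), $\mathcal Q\mathcal N_2^0(e,e)=e$.

Let $0<\eta\ll\sigma\ll1$ be constants to be fixed below. Choose $s_0$ small, and then $\varepsilon_0$ small. By (3.8), $K(s^2,\varepsilon)$ has no zero for $\lambda<s\le s_0$, and it has the sign $\sigma_0$ there. Put $\kappa(s)=|K(s^2,\varepsilon)|$. Since $K(0,0)=0$, formulas (3.4) and (3.13) allow us to arrange that
$$0<\kappa(s)\le\eta,\qquad \|\kappa(s)\mathcal R(s)-\mathcal Q\|\le\eta\qquad(\lambda<s\le s_0). \tag{3.15}$$
We may also arrange that $\|\mathcal N_2-\mathcal N_2^0\|\le\eta$. The eigenvector of $\mathcal M$ at $\lambda$ is $(\Phi\psi,-\lambda R\Phi\psi)$, so a multiple $h_1$ of it satisfies $\|h_1-e\|\le\eta$.

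Take $\Gamma=\{\lambda,2\lambda,\dots\}$ and $j_0=\lfloor s_0/\lambda\rfloor$. On $\Gamma_0$, equation (3.14) is solved by $\hat h(j\lambda)=h_j$, where for $2\le j\le j_0$
$$h_j=\mathcal R(j\lambda)n_j,\qquad n_j=\sum_{r\ge2}\ \sum_{j_1+\dots+j_r=j}\mathcal N_r(h_{j_1},\dots,h_{j_r}).$$
We claim that there are numbers $x_j>0$, $1\le j\le j_0$, such that
$$\|h_j-x_je\|\le\sigma x_j,\qquad y_j\equiv\sum_{0<i<j}x_ix_{j-i}\le2\eta x_j . \tag{3.16}$$
For $j=1$, take $x_1=1$.

Suppose that (3.16) holds for all indices below $j$. Write $x^{*r}$ for the $r$-fold convolution of the sequence $x$. For $r\ge3$, the sum $(x^{*r})_j=(y*x^{*(r-2)})_j$ involves only $y_i$ with $i<j$. Hence
$$(x^{*r})_j\le2\eta\,(x^{*(r-1)})_j\le\dots\le(2\eta)^{r-2}y_j .$$
For small $\eta$, the terms of $n_j$ with $r\geq3$ therefore sum to $O(\eta y_j)$. It follows that
$$\|n_j-y_j\,\mathcal N_2^0(e,e)\|\le C(\sigma+\eta)y_j,$$
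where $C$ is independent of $j,\varepsilon,\sigma$ and $\eta$.

The range of $\mathcal Q$ is spanned by $e$. So $\mathcal Qn_j=d_je$, with $d_j\ge y_j/2$ if $\sigma$ and $\eta$ are small. Define $x_j=d_j/\kappa(j\lambda)$. By (3.15),
$$y_j\le2\kappa(j\lambda)x_j\le2\eta x_j,\qquad \|h_j-x_je\|\le\frac{\eta\|n_j\|}{\kappa(j\lambda)}\le C\eta x_j .$$
Fix $\sigma\le\|e\|_2/4$ small, and then fix $\eta$ so small that $C\eta\le\sigma$. This closes the induction.

At $\varepsilon=0$ there is no positive real eigenvalue. By (3.1) and continuity on compact intervals, after decreasing $\varepsilon_0$ we have $\|\mathcal R(s)\|\le C_0/s$ for all $s\ge s_0$ and $|\varepsilon|<\varepsilon_0$. The constants in Lemma 1 are thus independent of $\varepsilon$.

Fix a small $\rho>0$, independent of $\varepsilon$. Since all $x_j$ are positive, there is $b>0$ with
$$\sum_{j\le j_0}b^jx_j=\rho .$$
The sequence $b^jh_j$ also solves (3.14) on $\Gamma_0$, and its $L^1$ norm is at most $(\|e\|+\sigma)\rho$. Lemma 1 and (3.16) give a solution of (3.10) with
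$$\|h(0)-\rho e\|\le\sigma\rho+C\rho^2,\qquad \|h(t)\|+\|h_t(t)\|\le Ce^{\lambda t}.$$
For small $\rho$, we get $\|h(0)\|_2\ge\rho\|e\|_2/2\equiv\rho_*$. The theorem now follows from (3.12). $\square$

**Proof of Theorem 4.** Let $\varepsilon=0$. By Lemma 2, we may assume that there is no positive real eigenvalue. Write
$$K(\zeta,0)^{-1}=\zeta^{-m}\big(Q+O(\zeta)\big),\qquad Q\neq0,$$
and put $n=2m$. In case 1, $Q=1/\beta_m$. In cases 2 and 3, $m=1$ and $Q$ is the inverse of $\Pi_{\mathcal K}R_0|_{\mathcal K}$. In case 4, the adjugate formula shows that $Q$ is a nonzero multiple of $q\langle q,\cdot\rangle$. By (3.4) and (3.13),
$$\mathcal R(s)=s^{-n}\big(\mathcal Q+O(s)\big),\qquad \mathcal Q(f_1,f_2)=(-Q\Pi_{\mathcal K}f_2,\,0).$$

*The leading term.* Define $\mathcal T(q)\in\mathcal K$ by $\langle\mathcal T(q),p\rangle=\tfrac12T(q,q,p)$. We claim that $Q\mathcal T(q)=cq$ for some real $q\ne0$ and $c\neq0$.

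- In cases 1 and 4, this follows from $T(q,q,q)\ne0$, with $q=\psi$ in case 1.
- In case 2, maximize $T(q,q,q)$ on the ellipse $|\langle q,R_0q\rangle|=1$. The maximum is positive because $g\ne0$, so the Lagrange multiplier is nonzero.
- In case 3, the binary cubic $\det[Q\mathcal T(q),q]$ has a real zero $q\neq0$, and it remains to check that $\mathcal T(q)\ne0$. For $q=z_1u_1^++z_2u_1^-$, (3.7) gives $T(q,q,u_1^+-u_1^-)=-z_1z_2(P_+''-P_-'')$. So $\mathcal T(q)=0$ would make $q$ a multiple of $u_1^+$ or $u_1^-$. This contradicts (3.7), since $P''_\pm\ne0$.

Put $\gamma=(n-1)!/(2n-1)!$, $a=-q/(\gamma c)$ and $\mathbf a=(a,0)$. Then (3.11) gives
$$\mathbf a=\gamma\,\mathcal Q\mathcal N_2(\mathbf a,\mathbf a). \tag{3.17}$$
In case 1, $c=g/(2\beta_m)$, and this choice of $a$ is (2.8).

*The convolution equation near $s=0$.* Take $\Gamma=(0,\infty)$ and $s_0\le1$. For $p\ge1$, let $\mathcal X_p$ be the space of $X$-valued functions on $(0,s_0]$ with finite norm
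$$\|y\|_{(p)}=\operatorname*{ess\,sup}_{0<s\le s_0}s^{1-p}\|y(s)\| .$$
Convolution maps $\mathcal X_p\times\mathcal X_{p'}$ to $\mathcal X_{p+p'}$ with norm at most one. Also, $\|y\|_{(p)}\le s_0^\delta\|y\|_{(p+\delta)}$.

Let $k_n(s)=s^{n-1}/(n-1)!$, so that $s^{-n}(k_n*k_n)=\gamma k_n$. Substitute $\hat h=k_n\mathbf a+y$, with $y\in\mathcal X_p$, $p=n+\delta$ and $0<\delta\le1/2$. By (3.17), equation (3.14) becomes
$$y-s^{-n}\Lambda(k_n*y)=\mathcal G(y), \tag{3.18}$$
where $\Lambda=2\mathcal Q\mathcal N_2(\mathbf a,\cdot)$ and
$$\mathcal G(y)=s^{-n}\mathcal Q\,\mathcal N_2^*(y,y)+s^{-n}\mathcal Q\sum_{r\ge3}\mathcal N_r^*(\hat h,\dots,\hat h)+(\mathcal R-s^{-n}\mathcal Q)\,\mathcal N^*(\hat h).$$
The three terms lie in $\mathcal X_{p+\delta}$, $\mathcal X_{2n}$ and $\mathcal X_{n+1}$, respectively. The series converge for small $s_0$, because the term of degree $r$ has $\mathcal X_{rn}$ norm at most $C^r$. Hence, on the unit ball of $\mathcal X_p$, the map $\mathcal G$ has norm and Lipschitz constant $O(s_0^\delta)$.

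We next construct a bounded right inverse of the left side of (3.18). Given a right side $f\in\mathcal X_p$, put $y=f+z$, where $z$ takes values in the finite-dimensional range of $\mathcal Q$. Then $W=k_n*z$ must solve the Euler system
$$s^nW^{(n)}-\Lambda W=\Lambda(k_n*f).$$
Its right side is bounded by $C\|f\|_{(p)}s^{n+p-1}$. Extend it by zero to $s>s_0$. In the variable $\log s$, the system has constant coefficients and finitely many characteristic roots. Choose $\delta$ so that none has real part $n+p-1$. The Green's function on the line then gives a real solution, linear in $f$, with
$$\|W^{(j)}(s)\|\le C\|f\|_{(p)}\,s^{n+p-1-j},\qquad 0\le j\le n,$$
where $C$ is independent of $s_0$. The derivatives of order less than $n$ vanish at $s=0$. So $z=W^{(n)}$ does satisfy $k_n*z=W$, and we have the required right inverse. For small $s_0$, the contraction principle now solves (3.18).

*Completion.* The function $e^{-t_0s}\hat h$ also solves (3.14) on $(0,s_0]$, and its $L^1$ norm tends to zero as $t_0\to+\infty$. By (3.1) and the absence of positive eigenvalues, Lemma 1 applies. Undoing the time shift gives a solution of (3.10) for $t\le-t_0$. The part $s>s_0$ of its transform decays exponentially, so
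$$h(t)=\mathbf a\,|t|^{-n}+O(|t|^{-n-\delta}),\qquad h_t\to0\qquad(t\to-\infty).$$
Since $\alpha=O(\|h\|^2)$, this proves (2.7). Orbital instability follows from (3.12). $\square$

## 4. Analytical examples

We construct one-dimensional examples in which $u_0$ is linearly stable. The operator
$$J=\partial_x^2-1+6\operatorname{sech}^2x$$
has the eigenvalues $3$ and $0$, with eigenfunctions $\operatorname{sech}^2x$ and $\chi=\operatorname{sech}x\tanh x$. The rest of its spectrum is $(-\infty,-1]$. In particular, $J$ is invertible on even functions.

Let $\mathcal C$ be the convex cone of smooth, positive, even functions $\xi\in L^2$ with $J\xi=0$ near $x=0$ and for large $|x|$. It is nonempty, by gluing. We may add to its elements any nonnegative even function in $C_c^\infty(\mathbb R\setminus\{0\})$. Hence its $L^2$ closure contains all nonnegative even $L^2$ functions. For $\xi\in\mathcal C$, put
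$$J_\xi=\partial_x^2-\xi''/\xi,\qquad b(\xi)=\langle\xi,J^{-1}\xi\rangle .$$
Then $J_\xi\le0$, its kernel is spanned by $\xi$, and $J_\xi-J\in C_c^\infty(\mathbb R\setminus\{0\})$.

The form $b$ is positive at $\operatorname{sech}^2x$. It is negative at a symmetric pair of sufficiently distant bumps, because $J^{-1}-(\partial_x^2-1)^{-1}$ is compact on even functions. By density and convexity, $b$ takes positive, negative and zero values on $\mathcal C$.

We use two choices of data:
$$\text{(I)}\ \ u_0=\chi,\ L_{00}=J,\ L_{10}=J_\xi;\qquad\quad \text{(II)}\ \ u_0=\xi,\ L_{00}=J_\xi,\ L_{10}=J .$$
In both, (A2) holds, and $\langle u_0,\psi\rangle=0$ by parity. Both are realized at $\mu_0=1$ by
$$F(I,x)=a_0(x)+a_1(x)(I-u_0^2)+a_2(x)(I-u_0^2)^2 .$$
Here $a_0$ is determined by $L_{00}$, $a_1=(L_{10}-L_{00})/(2u_0^2)$ belongs to $C_c^\infty$, and $a_2\in C_c^\infty$ is free.

We have $G_2=6u_0a_1+8u_0^3a_2$. The functions $u_0^3\psi^{3-j}\varphi^j$, $0\le j\le3$, are linearly independent, because $\varphi/\psi$ is not constant on any interval. So $a_2$ can be chosen to make $T$ any symmetric trilinear form on $\operatorname{span}\{\psi,\varphi\}$. Given any numbers $P_+''>P_-''$, prescribe $T$ by (3.7) with $u_1^\pm=\varphi\pm\psi$. Then $g=(P_+''-P_-'')/8>0$, and the quadratic (3.2) has the roots $b_\pm=\pm1$. Thus a transcritical bifurcation occurs with the prescribed curvatures.

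We claim that $u_0$ is linearly stable if $b(\xi)\ge0$. First, $J\le0$ on $\xi^\perp$. Otherwise, since $J\le0$ on odd functions, some even $w\perp\xi$ would have $\langle w,Jw\rangle>0$. Then $J$ would be nonnegative on the two-dimensional even space spanned by $w$ and $J^{-1}\xi$, which its spectrum forbids.

Next, an eigenvector $(v,w)$ of $\mathcal L$ with $\lambda\neq0$ satisfies
$$\lambda\langle w,v\rangle=-\langle w,L_{00}w\rangle,\qquad \lambda\langle v,w\rangle=\langle v,L_{10}v\rangle .$$
The component on which $J$ acts is orthogonal to $\xi$, so its quadratic form is nonpositive. The other component is not a multiple of $\xi$, so its quadratic form is negative. Therefore $\langle v,w\rangle\neq0$, and multiplying the two identities gives $\lambda^2\le0$.

**Example 1.** Take (I) with $b(\xi)>0$. Then $P'=2\langle\chi,J_\xi^{-1}\chi\rangle<0$ and $\beta_1>0$. Theorems 3 and 4 apply with $m=1$, and the unstable solution at the crossing has leading term $-12\beta_1\psi/(gt^2)$. The constrained energy Hessian is negative in the direction $i\operatorname{sech}^2x$, so the coercivity required in [6, 7, 8] fails.

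**Example 2.** Take (I) with $b(\xi)=0$. Then $P'<0$ and $\beta_1=0$. The nonzero function $R_0\psi$ is orthogonal to $u_0$ and $\psi$, and $S$ is negative definite on that subspace. Hence $\beta_2=-\langle R_0\psi,SR_0\psi\rangle>0$, and $m=2$. The crossing wave is linearly stable, but all four half-branches are unstable, with growth rates of order $|\varepsilon|^{1/4}$.

**Example 3.** Take (II) with $b(\xi)=0$. Then $u_0$ is positive and linearly stable, and $P'=2b(\xi)=0$. Choose $P_-''<0<P_+''$. By Theorem 2, all four half-branches are unstable, so neither branch switches stability.

## 5. Summary and discussion

We have analyzed transcritical bifurcations of solitary waves without the two nondegeneracy conditions of [5]. Some instability is always present, but the exchange of stability needs those conditions, as Examples 2 and 3 show. By Lemma 2, all the linear instabilities found here are also orbital instabilities. In the setting of [5], the unstable solutions travel a distance independent of $\mu-\mu_0$, and the crossing wave is itself unstable. None of these conclusions restricts the sign or the Morse index of the wave.

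The results have the following limits. The proofs use analyticity of the nonlinearity, whereas the perturbation calculation of [5] needs only smoothness. Theorem 4 leaves open certain sign-changing waves for which $P'=0$ and at least one further degeneracy occurs. When $m\ge2$, the uniform estimate of Theorem 3 is proved only on the two half-branches with a real unstable eigenvalue. Finally, we do not claim that linearly stable sign-changing waves are orbitally stable, since resonances with radiation may destabilize them over long times [10].
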